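# Nesterov's method in fixed dimension: the o(1/k²) rate holds exactly up to dimension four, and the damping threshold 3 is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two asymptotic questions about Nesterov's accelerated gradient method on a fixed smooth convex function.

First, with the original damping α = 3, the error is o(1/k²) for every such function on ℝᵈ if and only if d ≤ 4. On ℝ⁵, a single function comes arbitrarily close to the classical bound 2L|x₀−x\*|²/k² on a set of iterations of positive lower density.

Second, for every α < 3 the iterates can fail to converge on ℝ⁵.

Both results follow from a theorem on time-scaled inertial proximal methods. That theorem also shows that the rate of the fast primal-dual algorithm of He, Hu and Fang cannot be improved.

## 1. Introduction

Let $f:\mathbb R^d\to\mathbb R$ be convex, with $L$-Lipschitz gradient and at least one minimizer. Nesterov's method starts from $x_{-1}=x_0$ and iterates
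$$y_k=x_{k-1}+\mu_k(x_{k-1}-x_{k-2}),\qquad x_k=y_k-\tfrac1L\nabla f(y_k).\tag{N}$$
We say that it has *damping* $\alpha>0$ if
$$\mu_k=1-\alpha/k+O(k^{-3/2}).\tag{1}$$
This covers $\mu_k=(k-1)/(k+\alpha-1)$. With $\alpha=3$ it also covers Nesterov's original rule $\mu_k=(t_{k-1}-1)/t_k$, where $t_1=1$ and $t_k^2-t_k=t_{k-1}^2$. For that rule [2, 3],
$$f(x_k)-\min f\le 2L|x_0-x^*|^2/(k+1)^2.\tag{2}$$

The same damping drives the fast proximal methods of [4] and the fast primal-dual method of He, Hu and Fang [1]. Two questions are basic to all these methods. Is the proved rate really attained on a fixed problem? How much damping do the iterates need in order to converge?

### Previous results

- **Damping $\alpha>3$.** The iterates converge (Chambolle–Dossal [5]), and the error is $o(k^{-2})$ (Attouch–Peypouquet [6]).
- **Damping $\alpha=3$.** The iterates converge (Jang–Ryu [7], Boţ–Fadili–Nguyen [8]). To my knowledge, it was open whether the error is $o(k^{-2})$ in finite dimension; see [9, §6] for a recent appearance of the question. The primal-dual $o(k^{-2})$ rates of [10] also exclude the critical case.
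- **Lower bounds for the flow** $\ddot X+\frac3t\dot X+\nabla f(X)=0$. The rate $t^{-2}$ is attained by the nonsmooth function $|x|$ (Apidopoulos–Aujol–Dossal [11]). Ryu [12] obtains $1/(t^2\log t)$ for a $C^1$ function whose gradient is not Lipschitz.
- **Infinite dimension.** Hinder and Jiang [13] show that no prescribed rate $o(k^{-2})$ can be guaranteed. The iterates can also fail to converge strongly [14].
- **Damping $\alpha<3$.** Morteza [15] proved that the *flow* can diverge. His objectives have Lipschitz gradient only for $\alpha\le2$, and he asks about $2<\alpha<3$. He does not treat the algorithm.

These examples for the flow do not settle the questions for (N), because the algorithm dissipates fast oscillations that the flow preserves.

### New results

**Theorem 1.** Let $\alpha=3$.

(a) If $d\le4$, then $f(x_k)-\min f=o(k^{-2})$ for every $f$ and every $x_0$.

(b) If $d\ge5$ and $\varepsilon>0$, there are an $f$ with a unique minimizer $x^*$ and a point $x_0\neq x^*$ such that
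$$f(x_k)-\min f\ge(2-\varepsilon)\,L|x_0-x^*|^2/k^2$$
for a set of $k$ of positive lower density.

Thus the constant 2 in (2) is optimal even for a fixed function on $\mathbb R^5$ as $k\to\infty$.

**Theorem 2.** Let $1<\alpha<3$ and $d\ge5$. There are $f$ and $x_0$ such that $\operatorname{argmin}f$ is a nondegenerate compact segment and every point of it is a cluster point of $(x_k)$.

Consequently, in each dimension $d\ge5$, the iterates of (N) converge for all $f$ and $x_0$ if and only if $\alpha\ge3$.

We prove both theorems for a more general scheme. Let $\varphi$ be proper, closed and convex on $\mathbb R^d$, with a minimizer. With $y_k$ as in (N), let
$$x_k=\operatorname{prox}_{s_k\varphi}(y_k).\tag{P}$$
Assume (1), put $\nu=\alpha-1$ and $A_k=k^2s_k>0$, and assume
$$\nu>0,\qquad A_k/A_{k-1}=1+r/k+O(k^{-3/2})\quad\text{for some }r>0.$$

**Theorem 3.**

(a) If $r=\nu$ and $d\le2\nu$, then $\varphi(x_k)-\min\varphi=o(k^{-\nu})$.

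(b) Let $r=\nu$, $d>2\nu$, $d\ge4$ and $\varepsilon>0$. There are a $\varphi$ with a unique minimizer $x^*$ and a point $x_0\ne x^*$ such that
$$A_k(\varphi(x_k)-\min\varphi)\ge\tfrac12(1-\varepsilon)\nu^2|x_0-x^*|^2$$
for a set of $k$ of positive lower density.

(c) Let $r>\nu$, $d-1>2\nu$ and $d\ge5$. There are $\varphi$ and $x_0$ such that $\operatorname{argmin}\varphi$ is a nondegenerate compact segment consisting of cluster points of $(x_k)$.

**Corollary 4.** Consider Algorithm 1 of [1], with its parameters $\alpha>1$ and $\theta<\alpha+1$ and with exact subproblems.

- Under the extremal scaling of [1, Corollary 1], the objective rate $O(k^{1-\alpha})$ proved there cannot be improved to $o(k^{1-\alpha})$.
- Under any faster scaling $\beta_k=k^\gamma$ with $\gamma>\alpha-3$, the iterates can fail to converge.

We do not determine the convergence threshold of (N) in dimensions below five. The starting points in our examples come from a topological argument, and we do not claim that they are typical.

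Sections 3 and 4 are independent, and each has its own local notation.

## 2. The energy identity

After rescaling $s_k$ and $\varphi$, we may assume $A_k\sim k^r$. Assume also $\min\varphi=\varphi(0)=0$. Put $g_k=(y_k-x_k)/s_k\in\partial\varphi(x_k)$ and
$$w_k=k(x_k-x_{k-1}),\qquad z_k=w_k+\nu x_{k-1},\qquad J_k=A_kg_k/k,$$
$$F_k=A_k\varphi(x_k),\qquad E_k=F_k+\tfrac12|z_k|^2 .$$
Here $E_k$ is the usual Lyapunov function [4, 16]. By (1), there are scalars $\nu_k=\nu+O(k^{-1/2})$ such that
$$w_k=\Big(1-\frac{\nu_k}{k}\Big)w_{k-1}-J_k,\qquad z_k+J_k=z_{k-1}+O(k^{-3/2})\,w_{k-1}.\tag{3}$$

By convexity, the following two quantities are nonnegative:
$$\delta_k=A_k\langle g_k,x_k\rangle-F_k,\qquad D_k=A_k\big(\varphi(x_{k-1})-\varphi(x_k)+\langle g_k,x_k-x_{k-1}\rangle\big).$$
Since $z_k=\nu x_k+(k-\nu)(x_k-x_{k-1})$, we have
$$\langle J_k,z_k\rangle=\frac\nu k(F_k+\delta_k)+\Big(1-\frac\nu k\Big)\big(D_k+F_k-A_k\varphi(x_{k-1})\big).$$
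Squaring the second relation in (3) therefore gives
$$E_k-E_{k-1}=\frac{(r-\nu)F_{k-1}-\nu\delta_k}{k}-\Big(1-\frac\nu k\Big)D_k-\frac{|J_k|^2}2+O(k^{-3/2})\big(E_{k-1}+|w_{k-1}|^2\big).\tag{4}$$

**Lemma 5.** If $r\le\nu$, then $E_k$ converges, $\sum\delta_k/k<\infty$, $\sum|J_k|^2<\infty$, and $x_k$ converges to a minimizer.

*Proof.* For $k>\nu$, the point
$$\nu x_k=(1-\nu/k)\,\nu x_{k-1}+(\nu/k)z_k$$
is a convex combination. Hence $|w_k|^2\le C(1+\max_{1\le j\le k}E_j)$. By (4), the quantity $1+\max_{j\le k}E_j$ grows by a factor at most $1+Ck^{-3/2}$ per step, so it is bounded. The first three claims now follow from (4).

For the last claim we use the argument of [7]. The sequence $x_k$ is bounded, and its cluster points are minimizers. Let $a,b$ be two of them. The energies centered at $a$ and at $b$ both converge, so $\langle z_k,a-b\rangle$ converges. By the averaging relation above, $\langle x_k,a-b\rangle$ converges too. Hence $a=b$. ∎

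## 3. Low dimension: proof of Theorem 3(a)

If the energy does not tend to zero, the rescaled subgradients generate convex bodies of volume about $k^\nu$. But $\sum|J_k|^2<\infty$ confines these bodies to balls of radius $o(k^{1/2})$. To reach the endpoint $d=2\nu$, we need a volume estimate that loses no constant factor.

Write $h_K$ for the support function of a set $K$.

**Lemma 6.** Let $Q\subset\mathbb R^d$ be the unit ball of a norm $\|\cdot\|$. Let $X$ be a random vector on a finite probability space with $\mathbb EX=0$ and $\mathbb P(\|X\|\ge\rho)\ge3/5$, where $\rho\ge1281d^2$. With $\chi$ ranging over random variables, put
$$Z=\{\mathbb E[\chi X]:0\le\chi\le1\},\qquad P=\{\mathbb E[\chi X]:0\le\chi\le20,\ \mathbb E\chi\le1\}.$$
Then there are $\theta\ge0$ and an origin-symmetric compact convex set $S\subset20Z\cap(P+20\theta Q)$ such that
$$\operatorname{vol}(Q+S)\ge(1+\rho)\,e^{\theta/(64d)}\operatorname{vol}Q .$$

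*Proof.* Since $\mathbb EX=0$, the set $Z$ is symmetric and $h_Z(y)=\frac12\mathbb E|\langle X,y\rangle|$. Also $Z\subset P\subset20Z$.

Let $\ell e$, with $\|e\|=1$, be a vector of largest norm in $Z$. Choose a functional $e^*$ of norm one with $e^*(e)=1$. Put $\Pi v=v-e^*(v)e$ and $\theta_0=\max_{v\in Z}\|\Pi v\|$.

By Auerbach's lemma, $\|\cdot\|$ is bounded by the sum of the absolute values of $d$ functionals of norm one. Hence
$$\mathbb E\|X\|\le2d\ell,\qquad \mathbb E\|\Pi X\|\le2d\theta_0 .$$
In particular, $\ell\ge\rho/(4d)$.

We claim that every symmetric compact convex set $S\supset Z$ satisfies
$$\frac{\operatorname{vol}(Q+S)}{\operatorname{vol}Q}\ge1+\max_{v\in S}\|v\|+\frac{\rho\theta_0}{16d}.\tag{5}$$
Expand $\operatorname{vol}(Q+S)$ in mixed volumes, which are nonnegative and monotone [17, Chapter 5]. For any $j$-dimensional subspace $V$, the term of degree $j$ in $S$ is at least
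$$\operatorname{vol}_j(S\cap V)\operatorname{vol}_{d-j}(\operatorname{proj}_{V^\perp}Q)\ \ge\ \frac{\operatorname{vol}_j(S\cap V)}{\operatorname{vol}_j(Q\cap V)}\operatorname{vol}Q .$$
The last inequality holds because the central section of $Q$ is the largest among parallel sections.

The cases $j=0,1$ give the first two terms of (5). If $\theta_0>0$, choose $v\in Z$ with $\|\Pi v\|=\theta_0$, and let $V$ have the basis $e,\ \Pi v/\theta_0$. In these coordinates, $S\cap V$ has area at least $2\ell\theta_0$, while $Q\cap V\subset[-1,1]\times[-2,2]$. This proves (5).

If $\theta_0\ge16d$, take $S=Z$ and $\theta=0$.

Otherwise take $\theta=\theta_0$ and $\rho'=\rho-40d\theta>0$. Markov's inequality gives $\mathbb P(|e^*(X)|\ge\rho')\ge11/20$. We find $p\in P$ with $e^*(p)\ge\rho'$ as follows.

- If $\mathbb P(e^*(X)\ge\rho')\ge1/20$, let $\chi$ be the indicator of this event divided by its probability.
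- Otherwise $\mathbb P(e^*(X)\le-\rho')\ge1/2$. Then $\mathbb E\,e^*(X)_+\ge\rho'/2$ and $\mathbb P(e^*(X)>0)\le1/2$, so $\chi=2\cdot\mathbf 1_{\{e^*(X)>0\}}$ works.

Scale $\chi$ down so that $e^*(p)=\rho'$. Since $p\in20Z$, we get $\|p-\rho'e\|\le20\theta$ and $\rho'\le20\ell$. The same argument applies with the opposite sign. Thus $S=\operatorname{conv}(Z\cup\{\pm\rho'e\})$ satisfies the required inclusions. By (5), its volume ratio is at least
$$1+\rho-40d\theta+\frac{\rho\theta}{16d}\ge(1+\rho)\Big(1+\frac\theta{32d}\Big)\ge(1+\rho)e^{\theta/(64d)}.\qquad∎$$

Now let $r=\nu$ and $d\le2\nu$. By Lemma 5, we may translate so that $x_k\to0$. Suppose, for a contradiction, that $E_k\to E_\infty>0$.

**Step 1: averages over windows.** Fix $\Lambda$ large, depending only on $d$. Put
$$I_n=\{k:\Lambda^n\le k^\nu<\Lambda^{n+1}\},\qquad \tau_n=\nu\sum_{k\in I_n}\frac{A_k}k,\qquad T_n=\sum_{j<n}\tau_j\sim\Lambda^n .$$
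Choose $k\in I_n$ at random with probability $\nu A_k/(k\tau_n)$. Let $Y_n=\tau_ng_k$ and $X_n=Y_n-\mathbb EY_n$.

Since $\mathbb EY_n=\nu\sum_{I_n}J_k$, relation (3) shows that the partial sums of $\sum_n\mathbb EY_n$ are bounded. By Cauchy–Schwarz, Lemma 5 and $d\le2\nu$,
$$\mathbb E|Y_n|\le\Lambda^{n/d}\xi_n\quad\text{with}\quad\sum\xi_n^2<\infty.\tag{6}$$
The subgradient inequality reads
$$\langle Y_n,x\rangle\le\tau_n\varphi(x)+\tau_n\delta_k/A_k\qquad(x\in\mathbb R^d).\tag{7}$$
The numbers $\eta_n=\mathbb E[\tau_n\delta_k/A_k]=\nu\sum_{I_n}\delta_k/k$ are summable.

Because $x_k\to0$ and $J_k\to0$, relation (3) also gives
$$\langle z_k,x_k\rangle-\langle z_{k-1},x_{k-1}\rangle=\frac{|z_k|^2-F_k-\delta_k+o(1)}k=\frac{2E_\infty-3F_k-\delta_k+o(1)}k .$$
Multiply by $\nu A_k/\tau_n$ and sum over $I_n$. The left side tends to zero by summation by parts. Hence $\mathbb EF_k\to\frac23E_\infty$.

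Call $k$ *good* if $F_k\ge E_\infty/10$. Since $F_k\le E_\infty+o(1)$, the good indices have probability at least $17/27-o(1)$, which exceeds $3/5$ for large $n$. For good $k\in I_n$ we have $T_n\varphi(x_k)\ge E_\infty/(20\Lambda)$.

**Step 2: growing bodies.** Take $n_0$ large and put $\bar\eta=\sum_{j\ge n_0}\eta_j$. Constants $C$ below are independent of $n_0$. Constants $C'$ and $c'$ may depend on it.

Let $Q_{n_0}$ be the Euclidean unit ball. Given $Q_n$, let $\rho_n$ be the least $Q_n$-norm of $X_n$ over the good indices. Apply Lemma 6 to obtain $Z_n,P_n,S_n,\theta_n$, and set $Q_{n+1}=Q_n+S_n$.

We check inductively that $\rho_n$ is large enough for the lemma. We have
$$h_{Z_j}(x)\le\mathbb E|\langle Y_j,x\rangle|=2\mathbb E\langle Y_j,x\rangle_+-\langle\mathbb EY_j,x\rangle .$$
Summing over $j$ and using (7) gives
$$h_{Q_n}(x)\le40T_n\varphi(x)+40\bar\eta+C|x| .$$
For good $k\in I_n$, put $y=x_k/(T_n\varphi(x_k))$. If $n_0$ is large, then at this index
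$$h_{Q_n}(y)\le41,\qquad\langle X_n,y\rangle\ge\tau_n/T_n-C|y|,\qquad C|y|\le\tfrac12 .\tag{8}$$
Hence $\rho_n\ge\Lambda/50\ge1281d^2$, and the construction continues.

Put $\Delta_n=\log(T_n/\operatorname{vol}Q_n)$. By (6), the circumradius $R_n$ of $Q_n$ is at most $1+C\sum_{j<n}\Lambda^{j/d}\xi_j$. So $\Lambda^{-n/d}R_n$ is square summable, and therefore
$$\sum_ne^{-2\Delta_n/d}<\infty.\tag{9}$$

The inradius of $Q_n$ is at least $\operatorname{vol}Q_n/(2^dR_n^{d-1})$. Also $\operatorname{vol}Q_n\ge c'(\Lambda/50)^n$. Taking $\Lambda\ge100^d$, we obtain
$$\operatorname{inradius}(Q_n)\ge c'\max\{\Lambda^{n/d}e^{-\Delta_n},\,2^n\}.\tag{10}$$

**Step 3: the sharp growth rate.** Fix $N>n_0$. No constant below depends on $N$. Put
$$\Delta^*=\max_{n_0\le n\le N}(\Delta_n)_+,\qquad M=\lceil\Delta^*+\log N\rceil .$$
For $n_0\le n\le N$, let $n'=\max(n_0,n-M)$, and let $y$ be as in (8). By (8), (10) and the bound on $R_{n'}$,
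$$|y|\le C'2^{-n},\qquad h_{Q_{n'}}(y)\le C'(N^{-1}+2^{-n}).$$
Define
$$\epsilon_n=C'(N^{-1}+n2^{-n})+\sum_{j=n'}^{n-1}\eta_j .$$

By (7), $h_{P_j}(y)\le\tau_j/T_n+C(\eta_j+|y|)$. Since $S_j\subset20P_j$, it follows that
$$h_{Q_j}(y)\le20T_j/T_n+C\epsilon_n\qquad(n'\le j\le n).$$
The two inclusions for $S_j$ give
$$h_{S_j}\le h_{P_j}+\min\{20\theta_jh_{Q_j},\,19h_{P_j}\}.$$
For nonnegative numbers, $\min(a+b,a'+b')\le a+b'+\sqrt{a'b}$. Also $T_j/T_n\le2\Lambda^{j-n}$ and $\tau_j/T_n\le2\Lambda^{j+1-n}$. Hence
$$h_{S_j}(y)\le\frac{\tau_j}{T_n}+C(\eta_j+|y|)+800\Lambda^{j-n}\theta_j+\Lambda^{(j-n)/2}(\theta_j+C\epsilon_n).$$
Summing over $n'\le j<n$ yields
$$h_{Q_n}(y)\le1+\kappa_n,\qquad \kappa_n=C\epsilon_n+801\sum_{j<n}\Lambda^{(j-n)/2}\theta_j .$$

Choose $k$ to be the good index attaining $\rho_n$. By (8),
$$1+\rho_n\ge\frac{T_{n+1}/T_n-C|y|}{1+\kappa_n}.$$
Lemma 6 now gives
$$\Delta_{n+1}-\Delta_n\le C\epsilon_n+801\sum_{j<n}\Lambda^{(j-n)/2}\theta_j-\frac{\theta_n}{64d}.$$

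Require $801/(\sqrt\Lambda-1)\le1/(64d)$. Then the terms involving $\theta$ have a nonpositive sum over every initial range of $n$. Moreover $\sum_{n\le N}\epsilon_n\le C'+M\bar\eta$. Thus $\Delta^*\le C'+C\bar\eta M$.

Choose $n_0$ so that $C\bar\eta\le1/3$. We obtain $\Delta_N\le C'+\frac12\log N$ for every $N$. This contradicts (9). Hence $E_\infty=0$, and so $F_k\to0$. ∎

## 4. The counterexamples: proof of Theorem 3(b) and (c)

Let $p=r/\nu\ge1$, and let $m\ge4$ be an integer with $m>2\nu$. For (b), we have $p=1$ and work on $\mathbb R^m$ with $m=d$. For (c), we have $p>1$, take $m=d-1$, and use one further coordinate $u$. In this section $x,w,z,g,J$ denote the components in $\mathbb R^m$.

Place $x_k$ at the *log-time* $\sum_{j\le k}1/j$ and interpolate linearly. Then (3) describes a particle with velocity $w_k$, friction $\nu_k$ and *force* $-A_kg_k$. The *impulse* of a force is its integral in log-time.

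On a potential homogeneous of degree $p$, the first term of (4) cancels up to an index shift. This cancellation underlies the examples for the flow in [11, 15]. An oscillation along one line then has amplitude about $k^{-\nu}$. But the discrete loss $\sum|J_k|^2$ is finite only if the amplitude stays well above $k^{-1/2}$. We therefore make the particle use the $m$ coordinate directions in turn, so that the amplitude decays only about as fast as $k^{-\nu/m}$.

### 4.1 The function

Choose $0<\kappa\le1/10$ such that $q=m-2\kappa>2\nu$. Put $\lambda_n=2^{-n}$ and $\sigma_n=\lambda_n^{m+1}$. For a large integer $n_0$ and $n\ge n_0$, define
$$\ell_{n_0}=1/n_0,\quad \ell_{n+1}=\lambda_n\ell_n,\qquad K_{n_0}=2^{n_0^2},\quad K_{n+1}=\lambda_n^{-q/\nu}K_n,\qquad\rho_n=\lambda_n^{m-\kappa}\ell_n .$$
Let $e_n$ be the standard basis vector with index $n$ modulo $m$, and let $\mathbf 1=(1,\dots,1)$. Let $v_n$ be the unit vector along $e_n+\sigma_n\mathbf 1$. Write $P_v$ for the orthogonal projection onto $v^\perp$.

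The function has three kinds of terms.

**Hills.** For $n\ge n_0$, put $\theta_n=(-1)^{\lfloor\log_2n\rfloor}n^{-3/2}$ and
$$H_n(x,u)=K_n^{-r}\ell_n^{-p}\,(\langle v_n,x\rangle-\rho_n)_+^p\,(1+\theta_nu)^{1-p}.$$
This is a perspective function, so it is convex for $|u|\le1$. For $p>1$, oscillation in $x$ pushes $u$. A related drift is used in [15].

**Reflectors.** For each $n\ge n_0$ there are two reflectors, with the following data.

| reflector | direction $v^-$ | scale $b$ | vertex $\omega$ |
|---|---|---|---|
| floor $n$ | $v_n$ | $\sigma_n^2\ell_n$ | $b(2\cdot\mathbf 1-3e_n)$ |
| mirror $n$ | $v_{n-1}$ | $\lambda_n^8\sigma_n^2\ell_n$ | $b(2\cdot\mathbf 1-3e_{n-1}-3e_n)$ |

Let $N$ be the unit vector along $v^-+v_n$. The reflector is the convex function
$$R=\frac{K_n^{-r}}{\lambda_nb}\,\psi_+,\qquad\psi(x)=\langle N,\omega-x\rangle+\frac{\sigma_n}2\,|P_N(x-\omega)| .$$
It turns the direction $-v^-$ into approximately $v_n$. The small conical term will let us steer the particle.

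**Ramp.** Put $H_*(x)=(r+\nu)K_{n_0}^{-r}\big(\langle v_{n_0-1},x\rangle-n_0^{-1/2}\big)_+$.

Let $\varphi$ be the sum of all these terms. If $p>1$, add the indicator of $|u|\le1$. In each family, successive coefficients have ratio $O(\lambda_n^{q-1})$. So the sum converges locally uniformly on its domain, and $\varphi$ is closed and convex.

All terms are nonnegative and vanish at $x=0$. Conversely, if all hills vanish at $x$ then $x\le0$ coordinatewise, and if all floors vanish then $x\ge0$. Hence
$$\operatorname{argmin}\varphi=\{0\}\quad(p=1),\qquad \operatorname{argmin}\varphi=\{0\}\times[-1,1]\quad(p>1).$$

The intended motion has phases. In *phase $n$* the particle is turned by mirror $n$ and then bounces between hill $n$ and floor $n$.

### 4.2 Sizes and supports of the forces

Constants in $O(\cdot)$ are independent of $n$ and $n_0$. The symbol $o(\cdot)$ refers to $n_0\to\infty$, uniformly in $n\ge n_0$. We abbreviate $\lambda=\lambda_n$ and $\sigma=\sigma_n$. For bounded $j$ we have $\lambda_{n+j}\asymp\lambda$.

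Let $T(s)$ be the time at which the solution of
$$\ddot h=-p\,h^{p-1},\qquad h(0)=0,\quad\dot h(0)=s>0\tag{11}$$
returns to zero. Fix $C_0$ such that $2/C_0\le\nu T(s)\le C_0/2$ for all $s\in[\frac12,2]$.

Say that $k$ is *in range* for phase $n$ if
$$1/C_0\le(k/K_n)^\nu\le C_0\lambda^{-q}.$$
For such $k$, put $a=\ell_n(K_n/k)^\nu$. This is the amplitude scale, because
$$A_kH_n=(1+o(1))\,a^{-p}(\langle v_n,x\rangle-\rho_n)_+^p .$$
For every fixed $M$,
$$a=O(\ell_n)=o(1),\qquad\rho_n=o(a),\qquad\sigma^2\ell_n=O(\lambda\sigma a),\qquad\frac1{k\ell_n^2}=o(\lambda^M).\tag{12}$$
The last estimate follows from $\ell_n^{-1}\le n_0K_n^{\nu/q}$, from $2\nu<q$, and from $\log_2K_n\ge n(n-1)$. It is the only place where $m>2\nu$ is used.

In phase $n$, call the hills of index at least $n+2$ and the floors of index at least $n+8$ *weak*. The *later copies* of a reflector are the reflectors of the same kind whose index is larger by a multiple of $m$. The *corner* of a reflector is the set $\omega-\frac b4\mathbf 1+\mathbb R^m_+$.

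**Lemma 7.** Let $k$ be in range for phase $n$, up to a constant factor.

(i) For $|x|=O(a)$, the weak terms exert total force $O(\lambda^{3/5}\sigma/a)$.

(ii) For a reflector of index $n$, the number $\Gamma=A_kK_n^{-r}/(\lambda b)$ satisfies $c/(\lambda b)\le\Gamma\le\lambda^{-M}/\ell_n$ for fixed $c,M>0$. Its later copies exert total force $o(\sigma/b)$.

(iii) Let $R$ be floor $n$, mirror $n$ or mirror $n+1$. In the corner of $R$, every non-weak reflector vanishes, except possibly $R$ and its later copies. These also vanish at points of the corner where $x_i\ge2b$ for some $i$ with $\omega_i<0$.

*Proof.* The first term of each family dominates the rest. Using $p\ge1$ and $A_k=O(K_{n+1}^r)$, we obtain these bounds on the forces:

- weak hills: $O(\lambda^{2(q-1)}/a)$;
- weak floors: $O(\lambda^{7q-2m-11}/\ell_n)$;
- later copies: $O(\lambda^{(m-1)q-m-1}/b)$.

Since $m\ge4$ and $q\ge m-\frac15$, each exponent exceeds $m+1$ by at least $3/5$. The bounds on $\Gamma$ follow directly from the definitions. This proves (i) and (ii).

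For (iii), note that for a reflector of index $j$, every coordinate of $N$ is at least $\sigma_j/2$. Hence every $\psi$ is nonincreasing in each coordinate. It is also 2-Lipschitz, and $\psi(0)\le-b/2$. So every reflector vanishes on $\mathbb R^m_+$, and on the ball about $0$ whose radius is a quarter of its scale. Moreover,
$$\psi(x)\le-\langle e_j,x\rangle+o(1)|x|\quad\text{(floor $j$)},$$
$$\psi(x)\le-\langle e_{j-1}+e_j,x\rangle/\sqrt2+o(1)|x|\quad\text{(mirror $j$)}.$$

By monotonicity, it suffices to test the apex $\omega-\frac b4\mathbf 1$ of the corner. Its coordinates equal $-\frac54b$ or $\frac74b$.

- If $R$ is a floor, the displayed bounds exclude all mirrors and all floors on other axes.
- If $R$ is a mirror, they exclude all mirrors on other pairs of axes. The floors of index at most $n+7$ vanish because their scales are much larger than $b$.
- In both cases, earlier reflectors of the same kind vanish because their scales are much larger than $b$.

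Finally, suppose $x_i\ge2b$ and $\omega_i<0$. If $R$ is a floor, then $x\ge0$. If $R$ is a mirror, then $x\ge b(\frac74\mathbf 1-3e_j)$ for some $j$, and all mirrors vanish at that point. ∎

By (12) and Lemma 7, the forces that we retain below satisfy
$$|J_k|+1/k=o(\lambda^M\ell_n)\quad\text{for every fixed }M.\tag{13}$$
So a single step is negligible at every scale we use. The implicit step causes no circularity: by monotonicity, $|g_k|$ is at most the norm of any subgradient of the retained terms at $y_k$, with $u=u_k$ fixed.

We will also use the following observation. Suppose we run (P) with some terms of $\varphi$ omitted, always keeping the constraint on $u$. If the omitted terms vanish at the resulting iterates, then these are the iterates for $\varphi$ itself, because all terms are nonnegative.

### 4.3 One reflection and one flight

The *gate* of a reflector is the hyperplane $\langle v^-,x-\omega\rangle=4b$. The *offset* of a point on the gate is $U=8P_{v^-}(x-\omega)/b$.

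A trajectory *arrives well* at a reflector of index $n$ if it crosses the gate at a time in range for phase $n$, with
$$|U|\le1,\qquad s:=-\langle w,v^-\rangle\in[\tfrac12,2],\qquad|P_{v^-}w|\le\lambda^{1/2}\sigma .$$
A *leg* is the part of a trajectory between one such gate crossing and the next.

**Lemma 8.** Let $R$ be a reflector of index $n$, and let $R'$ be floor $n$ or mirror $n+1$. Consider a set of starting points whose trajectories arrive well at $R$, with crossing time depending continuously on the starting point.

There are a continuous function $U'$ on this set, with values in $v_n^\perp$, and a linear isomorphism $\Theta:(v^-)^\perp\to v_n^\perp$ depending only on $R$, with the following properties.

(a) If $|U|\ge\frac12$, then $|U'|>1$ and $\langle U',\Theta U\rangle>0$.

(b) If $|U'|\le1$, the trajectory crosses the gate of $R'$ after log-time $(T(s)+o(1))a$. It does so with offset $U'$ and with $|P_{v_n}w|=O(\lambda^{3/5}\sigma)$. Along this leg, $E_k$ differs from its initial value by
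$$O(\rho_n)+O\Big(|\theta_n|\sum|u_k-u_{k-1}|\Big).\tag{14}$$

*Proof.* **The reflection.** Retain only $R$, its later copies and the weak terms. Over log-time $O(b)$, friction and all terms other than $R$ give total impulse $o(\sigma)$, by Lemma 7. During that time, $A_k$ and $\Gamma$ change by a factor $1+O(b)$.

The velocity is therefore $-sv^-+o(\sigma)$ until $\psi$ reaches zero. While $\psi>0$, the force of $R$ is $\Gamma(N-\frac\sigma2\xi)$, where $\xi\perp N$ and $|\xi|\le1$. When $P_N(x-\omega)\neq0$, the vector $\xi$ is its direction.

Put $s_N=s\langle v^-,N\rangle$, which is at least $1/3$. At log-time $t=O(1/\Gamma)$ after first contact, and until contact ends,
$$\langle w,N\rangle=-s_N+\Gamma t+o(1),\qquad\frac{d\psi}{dt}=-\langle w,N\rangle+O(\sigma).$$
So contact lasts $(2s_N+o(1))/\Gamma=O(\lambda b)$. The particle leaves with normal velocity $s_N+o(1)$, and $\psi$ then keeps decreasing.

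Let $\Pi^-:(v^-)^\perp\to N^\perp$ be the projection along $v^-$. Let $\Pi^+:N^\perp\to v_n^\perp$ be the projection along $N$. The singular values of both maps lie in $[1,\sqrt2+o(1)]$.

Until $\langle v_n,x-\omega\rangle=5b$, the path stays within $o(b)$ of the two rays from $\omega+\frac b8\Pi^-U$ in the directions $v^-$ and $v_n$. Both directions have positive coordinates, and $\sqrt2/8<1/5$. So the path stays in the corner of $R$, and the omitted reflectors vanish by Lemma 7(iii). The omitted hills and the ramp vanish because $|x|=O(b)=o(\rho_{n+1})$. This path is therefore the true trajectory.

**The outgoing velocity.** Let $\tau\in N^\perp$ be the tangential impulse of $R$. Always $\tau=O(\sigma)$. If $|U|\ge\frac12$, then $\xi$ is constant up to $o(1)$ during contact, so
$$\tau=-\sigma s_N\Big(\frac{\Pi^-U}{|\Pi^-U|}+o(1)\Big).\tag{15}$$

Let $g_k^R$ be the part of $g_k$ due to $R$. Since $R$ vanishes before and after contact, convexity gives
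$$\sum\langle g^R_k,x_{k+1}-x_k\rangle\le0\le\sum\langle g_k^R,x_k-x_{k-1}\rangle .$$
Multiply by the value of $A_k$ at first contact. The two sums then differ by $o(\sigma)$, by (13) and because $\sum A_k|g_k^R|/k=O(1)$. Hence the work done by $R$ is $o(\sigma)$. It follows that the outgoing velocity satisfies $|w|^2=s^2+o(\sigma)$.

We already know that $w=sv_n+\tau+\beta N+o(\sigma)$ for a scalar $\beta=o(1)$. Comparing norms gives first $\beta=O(\sigma)$, and then $\langle v_n,\tau+\beta N\rangle=o(\sigma)$. Thus
$$w=sv_n+\Pi^+\tau+o(\sigma).\tag{16}$$
Set $\Theta=-\Pi^+\Pi^-$.

**The flight.** Start from any outgoing iterate with $4b\le\langle v_n,x-\omega\rangle\le5b$, and continue (P) with only $H_n$ and the weak terms. On this stretch of the outgoing path only weak terms act, so the continuation does not depend on which iterate is chosen.

Rescale both the height $\langle v_n,x\rangle$ and log-time by $1/a$. By (12), (13) and Lemma 7(i), the following are $o(1)$ in these units: the step size, the friction, the weak forces, $\rho_n$, and the heights of the gates. Also $(1+\theta_nu)^{1-p}=1+o(1)$.

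By the Arzelà–Ascoli theorem and uniqueness for (11), the rescaled height and its velocity are uniformly $o(1)$-close to the solution of (11), continued linearly after its return. In particular, the continuation crosses the gate of $R'$ downward and transversally after log-time $(T(s)+o(1))a$.

Define $U'$ to be the offset of this crossing. Proximal maps are continuous and the crossing is transversal. Hence $U'$ and the crossing time depend continuously on the starting point.

The force of $H_n$ is parallel to $v_n$. So throughout the flight, $P_{v_n}w$ equals a scalar $1+o(1)$ times its initial value, plus $O(\lambda^{3/5}\sigma)$.

If $|U|\ge\frac12$, then (15) and (16) show that the transverse displacement has size $\asymp\sigma a$ and, up to $o(1)$, the direction of $\Theta U$. The vertices and scales of $R$ and $R'$ are only $O(\sigma^2\ell_n)=O(\lambda\sigma a)$. This proves (a).

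Now suppose $|U'|\le1$. Then the transverse displacement is $O(\lambda\sigma a)$, which forces $P_{v_n}w=O(\lambda^{3/5}\sigma)$ throughout. We check that the omitted terms vanish.

*Reflectors.* In the first half of the flight, write $x-\omega=hv_n+y$ with $y\perp v_n$. At elapsed log-time $t$ we have $h\ge4b+ct$ and $|y|\le b/5+o(\sigma)t$, for a constant $c>0$. Since $v_n\ge\frac\sigma2\mathbf 1$, the point lies in the corner of $R$ and satisfies $\langle e_n,x\rangle\ge2b$. The same argument, run backward from the gate of $R'$, covers the second half. By Lemma 7(iii), all non-weak reflectors vanish.

*Hills and ramp.* For $n-m<j\le n+1$ with $j\ne n$, we have $\langle v_j,x\rangle=O(\sigma\ell_n)=o(\rho_j)$. For $j\le n-m$, we have $|x|=O(\ell_n)=o(\rho_j)$. Also $|x|=o(n_0^{-1/2})$.

So the continuation is the true trajectory.

**The energy.** Along the leg, $F_k$, $|w_k|$ and $\sum|J_k|$ are $O(1)$. Apply the derivation of (4) to the convex function $\varphi(\cdot,u_k)$. Only hills of index at least $n$ are active. Hence replacing $u_k$ by $u_{k-1}$ in a value of $A_k\varphi$ costs $O(|\theta_n||u_k-u_{k-1}|)$. Up to errors of this form,
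$$0\le D_k\le A_k\langle g_k-g_{k-1},x_k-x_{k-1}\rangle=\langle J_k-(1+O(1/k))J_{k-1},\,w_k\rangle .$$
Summation by parts and (3) bound $\sum D_k+\sum|J_k|^2$ by $O(\max|J_k|+1/k)$, which is $o(\rho_n)$ by (13). The $O(k^{-3/2})$ terms of (4) also sum to $o(\rho_n)$.

Up to $O(1/k)$, the remaining terms of (4) sum to
$$\nu\sum\frac{A_k}k\big(p\,\varphi(x_k,u_k)-\langle g_k,x_k\rangle\big).$$
For $H_n$, with subgradient $g$, the bracket equals $-\rho_n|g|$. Its contribution is therefore $O(\rho_n)$.

Any other term $W$, with subgradient $g$, satisfies $0\le W\le\langle g,x\rangle$. So its bracket is at most $p|g||x|$ in absolute value. Thus $R$ and its later copies contribute $O(b)$, and the weak terms contribute $O(\sigma\ell_n)$. Both are $o(\rho_n)$. This proves (14). ∎

### 4.4 The start

Let $n=n_0$, $K=K_{n_0}$ and $v=v_{n_0-1}$. Let $\omega$ and $b$ belong to mirror $n_0$. Start from rest at
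$$x_0=\omega+v/r+\sigma U_0,\qquad u_0=0,$$
where $U_0$ ranges over the closed unit ball $\mathcal D_0$ of $v^\perp$.

Retain only the ramp and the weak terms. For $|x|=O(1)$, the computation in Lemma 7 bounds the subgradients of the weak terms by
$$O(n_0^p\lambda^{3/5}\sigma K^{-r})=o(\lambda^{1/2}\sigma K^{-r}).$$

By (3), starting from rest, subgradients bounded by $\gamma$ produce velocity and displacement $O(\gamma k^r)$. A constant gradient of size $\gamma$ produces speed $\sim\gamma k^r/(r+\nu)$ and displacement $\sim\gamma k^r/(r(r+\nu))$.

Hence the particle leaves the ramp at $k=(1+o(1))K$ and then travels a distance $o(1)$ to the gate. It arrives with $s=1+o(1)$ and $E_k=\frac12+o(1)$. Throughout, its transverse velocity is $o(\lambda^{1/2}\sigma)(k/K)^r$, and $u$ and its velocity are $o(1)$.

The offset $U_1$ at the gate is continuous in $U_0$ and satisfies
$$\tfrac b8U_1=\sigma(U_0+o(1)).$$
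So property (a) of Lemma 8 holds for the pair $U_0,U_1$, with $\Theta_0$ the identity.

Suppose $|U_1|\le1$. At any time, the transverse displacement still to come is $o(\sigma)$ times the height above the gate. As in Lemma 8, the path lies in the corner of the mirror, and the omitted reflectors vanish. Hills $n_0$ and $n_0+1$ vanish because $\sigma=o(\rho_{n_0+1})$. So the true trajectory arrives well at mirror $n_0$.

### 4.5 Following the whole itinerary

Prescribe $N_n=\lceil\lambda_n^{-q}/\ell_n\rceil$ legs in phase $n$. The first begins at mirror $n$, and the others begin at floor $n$. Number the gate crossings in this itinerary $j=1,2,\dots$. Using Lemma 8, define successively the offsets $U_j$, the isomorphisms $\Theta_j$, and the compact sets
$$\mathcal D_{j+1}=\{U_0\in\mathcal D_j:|U_{j+1}|\le1\}.$$
For this to make sense, trajectories from $\mathcal D_j$ must arrive well at gate $j$. Lemma 8(b) gives the bound on the transverse velocity. It remains to check the time and the speed, which we do by induction.

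**Time.** Each leg of phase $n$ increases $(k/K_n)^\nu$ by $(\nu T(s)+o(1))\ell_n$. Suppose the phase starts with $(k/K_n)^\nu\in[1/C_0,C_0]$. By the choice of $C_0$ and $N_n$, it stays in range and ends with $(k/K_{n+1})^\nu\in[1/C_0,C_0]$. In particular, phase $n$ lasts a log-time $\asymp n$.

**Speed.** The first terms of (14) have total
$$O\Big(\sum_nN_n\rho_n\Big)=O\Big(\sum_{n\ge n_0}\lambda_n^\kappa\Big)=o(1).$$
If $p>1$, put $\dot u_k=k(u_k-u_{k-1})$. The $u$-component of (3) is
$$\dot u_k=\Big(1-\frac{\nu_k}k\Big)\dot u_{k-1}+\frac{\pi_k-\zeta_k}k,\qquad\pi_k=(p-1)\sum_j\frac{\theta_jA_kH_j(x_k,u_k)}{1+\theta_ju_k}.\tag{17}$$
Here $\zeta_k$ belongs to the normal cone of $[-1,1]$ at $u_k$, so $\zeta_k\dot u_k\ge0$.

Write $\vartheta_k=|\theta_n|$ for $k$ in phase $n$. Then
$$|\dot u_k|\le(1-\nu_k/k)|\dot u_{k-1}|+C\vartheta_k/k .$$
Thus $\dot u_k$ is bounded. Multiply this inequality by the nonincreasing sequence $\vartheta_k$ and sum. This gives
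$$\sum\vartheta_k|u_k-u_{k-1}|\le o(1)+C\sum\frac{\vartheta_k^2}k\le o(1)+C\sum_{n\ge n_0}n^{-2}=o(1).$$
Therefore, uniformly over all completed legs,
$$E_k=\tfrac12+o(1).\tag{18}$$
At a gate, both $F_k$ and $x_k$ are $o(1)$. So $s=1+o(1)$, which closes the induction.

**Existence of a starting point.** We show that every $\mathcal D_j$ is nonempty. The argument is a simple case of the method of covering relations [18].

Suppose $\mathcal D_J=\emptyset$, and put $\mathcal D_{-1}=\mathcal D_0$. We construct, for $j=J,J-1,\dots,0$, a continuous nonvanishing map $V_j$ on $\mathcal D_{j-1}$ that equals $U_j$ wherever $|U_j|\ge1$.

Start with $V_J=U_J$. Given $V_{j+1}$, let $V_j=U_j$ where $|U_j|\ge1$. On $\mathcal D_j$, let
$$V_j=(1-\chi)U_j+\chi\,\Theta_j^{-1}V_{j+1},\qquad\chi=\min\{1,\,2-2|U_j|\}.$$
This map is continuous. It is nonzero where $|U_j|\le\frac12$, since $\chi=1$ there. Where $\frac12\le|U_j|\le1$, property (a) gives $V_{j+1}=U_{j+1}$ and $\langle\Theta_jV_j,\Theta_jU_j\rangle>0$.

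Thus $V_0$ is a continuous nonvanishing map on a ball that equals the identity on the boundary. This contradicts Brouwer's theorem.

By compactness, some starting point belongs to every $\mathcal D_j$. Fix one. Its trajectory satisfies $x_k\to0$, and (18) holds from the first gate onward.

### 4.6 Conclusion

**Part (b).** Here $r=\nu$ and $|x_0|=1/\nu+o(1)$. The velocity in (11) passes through zero at the top of each flight. So for $n_0$ large, $|z_k|^2\le\varepsilon/2$ on a fixed positive fraction of every leg. On these indices, (18) gives
$$F_k\ge\tfrac12(1-\varepsilon)\nu^2|x_0|^2 .$$
The legs are consecutive intervals of the form $[k,(1+o(1))k]$. Hence these indices have positive lower density.

**Part (c).** On a fixed fraction of each leg of phase $n$, the value $A_kH_n$ is bounded below by a positive constant. The corresponding values for all other hills sum to $o(1)$. So the sum of $\pi_k/k$ over phase $n$ has the sign of $\theta_n$, and its size is at least $cn|\theta_n|=cn^{-1/2}$.

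Consider a block of phases $2^i\le n<2^{i+1}$ with $i$ even. Suppose $u_k<1$ throughout it, so that $\zeta_k\le0$. By (3) and (17), the quantity $\dot u_k+\nu u_{k-1}$ then increases over the block by at least $c2^{i/2}-O(1)$. This is impossible for large $i$, because that quantity is bounded.

Hence $u_k=1$ somewhere in every late block with $i$ even. Likewise $u_k=-1$ somewhere in every late block with $i$ odd. Since $u_k-u_{k-1}\to0$ and $x_k\to0$, every point of $\{0\}\times[-1,1]$ is a cluster point. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 4

Scale so that $L=1$. The convex functions with 1-Lipschitz gradient are exactly the Moreau envelopes
$$f(x)=\min_y\{\varphi(y)+\tfrac12|x-y|^2\}$$
of proper closed convex functions $\varphi$ [19, Theorem 18.15]. The functions $f$ and $\varphi$ have the same minimum and the same minimizers, and $y-\nabla f(y)=\operatorname{prox}_\varphi(y)$. Hence (N) is (P) with $s_k=1$ and $r=2$.

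**Theorem 1.** Here $\nu=r=2$. Since $g_k\in\partial\varphi(x_k)$,
$$\varphi(x_k)-\tfrac12|g_k|^2\le f(x_k)\le\varphi(x_k).$$
By Lemma 5, $k|g_k|=|J_k|\to0$. So $k^2(f(x_k)-\min f)=F_k+o(1)$ as $k\to\infty$. Apply Theorem 3(a) and (b). ∎

**Theorem 2.** For $1<\alpha<3$ we have $0<\nu<r=2$ and $d-1\ge4>2\nu$. So Theorem 3(c) applies. For $\alpha\ge3$, convergence is the known result reproved in Lemma 5.

For $0<\alpha\le1$, one coordinate suffices. Take $\varphi(x)=\gamma x_+$ and $x_0=1$. For small $\gamma>0$, the iterates enter $(-\infty,0]$ with negative velocity, at an index beyond which all $\mu_k$ are positive. From then on $x_{k-1}-x_k\asymp k^{-\alpha}$, so $x_k\to-\infty$. ∎

**Corollary 4.** Add a coordinate $\xi$ on which the objective does not depend, and impose the linear constraint $\xi=0$. Start with $\xi=0$ and zero multiplier. Both remain zero under Algorithm 1 of [1]. After an index shift, the other coordinates follow (P) with
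$$\mu_k=\frac{k-\theta}{k+\alpha-\theta},\qquad s_k=\frac{k\beta_k}{k+\alpha-\theta}.$$
The extremal scaling
$$\beta_{k+1}=\frac{k(k+\alpha-\theta)}{(k+1)(k+2-\theta)}\beta_k$$
gives $r=\alpha-1$. The scaling $\beta_k=k^\gamma$ gives $r=\gamma+2>\alpha-1$. Apply Theorem 3(b) and (c), respectively, in a sufficiently large finite dimension. ∎

## References

1. X. He, R. Hu, Y.-P. Fang, Fast primal-dual algorithm via dynamical system for a linearly constrained convex optimization problem, *Automatica* 146 (2022), 110547.
2. Y. Nesterov, A method for solving the convex programming problem with convergence rate $O(1/k^2)$, *Soviet Math. Dokl.* 27 (1983).
3. A. Beck, M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, *SIAM J. Imaging Sci.* 2 (2009).
4. H. Attouch, Z. Chbani, H. Riahi, Fast proximal methods via time scaling of damped inertial dynamics, *SIAM J. Optim.* 29 (2019).
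5. A. Chambolle, C. Dossal, On the convergence of the iterates of the "fast iterative shrinkage/thresholding algorithm", *J. Optim. Theory Appl.* 166 (2015).
6. H. Attouch, J. Peypouquet, The rate of convergence of Nesterov's accelerated forward-backward method is actually faster than $1/k^2$, *SIAM J. Optim.* 26 (2016).
7. U. Jang, E. K. Ryu, Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof, arXiv:2510.23513.
8. R. I. Boţ, J. Fadili, D.-K. Nguyen, The iterates of Nesterov's accelerated algorithm converge in the critical regimes, arXiv:2510.22715.
9. C. Huang, The convergence rate of accelerated proximal gradient methods with general inertial term for convex composite multiobjective optimization, arXiv:2611.06125.
10. X. He, N.-J. Huang, Y.-B. Xiao, Y.-P. Fang, Convergence of iterates and improved rates for accelerated augmented Lagrangian methods for linearly constrained convex optimization, arXiv:2605.19467.
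11. V. Apidopoulos, J.-F. Aujol, C. Dossal, The differential inclusion modeling FISTA algorithm and optimality of convergence rate in the case $b\le3$, *SIAM J. Optim.* 28 (2018).
12. E. K. Ryu, Nesterov flow may travel infinitely long to converge to a minimizer, arXiv:2604.06651.
13. O. Hinder, Y. Jiang, Asymptotic lower bounds for continuous optimization, arXiv:2609.34303.
14. FISTA converges only weakly, arXiv:2612.10287.
15. P. Morteza, The sharp damping threshold for point convergence of Nesterov flow, arXiv:2612.10225.
16. W. Su, S. Boyd, E. J. Candès, A differential equation for modeling Nesterov's accelerated gradient method: theory and insights, *J. Mach. Learn. Res.* 17 (2016).
17. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
18. P. Zgliczyński, M. Gidea, Covering relations for multidimensional dynamical systems, *J. Differential Equations* 202 (2004).
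19. H. H. Bauschke, P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., Springer, 2017.
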